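\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathbf W}
\newcommand{\Fr}{\mathrm F}
\newcommand{\Ve}{\mathrm V}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\rad}{\mathrm{rad}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\newtheorem*{thmIII}{Theorem III}
\newtheorem*{thmIV}{Theorem IV}
\newenvironment{dem}{\noindent{\bf Proof.}}{\hfill$\square$\medskip}

\begin{document}
\title{The optimal frobenius twist in geometric Kummer theory}
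\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Clercq and Florence proved that, for a cyclotomic pair, strongly geometrically trivial classes with values in Witt line bundles lift after sufficiently many frobenius pullbacks. We determine how many. If a class is defined over an algebra given by $\rho$ equations in permuted variables, then $\lfloor\log_p\rho\rfloor$ pullbacks suffice to lift it by one step. This is optimal for every $p$, every $\rho$ and every cohomological degree. Over reduced schemes, the same number is optimal in all depths, except possibly when $\rho+1$ is a power of $p$. One more pullback is always enough. We also give a bound that depends only on the order of the finite group acting, and we show that the growth is logarithmic for Demushkin groups of rank at least three.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

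Let $p$ be a prime, and let $K$ be a field of characteristic other than $p$. By Kummer theory, every class in $H^1(K,\mu_p)$ comes from $H^1(K,\mu_{p^2})$, and the same is true over finite separable extensions of $K$. De Clercq and Florence \cite{DCF} turn this property into an axiom on a profinite group $G$ and a rank one module $\Z/p^2(1)$, which then form a \emph{$(1,1)$-cyclotomic pair}.

Their Theorem A extends the lifting property to geometric coefficients. In its simplest form, it concerns an $\F_p$-algebra $A$ on which $G$ acts, and a class $c\in H^1(G,A(1))$. It states that, for some $m\geq0$, the frobenius pullback $c^{(m)}$ lifts to $H^1(G,\W_2(A)(1))$. They show that one cannot always take $m=0$. At the end of \cite[\S13]{DCF}, they ask how the least $m$ grows, and suggest Demushkin groups as a first case.

We answer this question, in terms of the number of equations of $A$.

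\begin{thm*}(Particular case; the general statements are in \S\ref{secstat}.)\\
Let $(G,\Z/p^2(1))$ be a $(1,1)$-cyclotomic pair. Let $X$ be a finite $G$-set, and let $A$ be the quotient of the polynomial ring $\F_p[X]$ by a $G$-stable ideal with $\rho\geq1$ generators. Put
\[ m=\lfloor\log_p\rho\rfloor .\]
Then $c^{(m)}$ lifts to $H^1(G,\W_2(A)(1))$, for every $c\in H^1(G,A(1))$.\\
For every $p$ and $\rho$, this fails with any smaller $m$, for a suitable absolute Galois group $G$ and a suitable $A$.
\end{thm*}

In particular, no twist is needed when there are fewer than $p$ equations. Our upper bounds cover the whole range of Theorem A: any degree $n$, any initial length $r$, any depth $e$, and any $G$-line bundle. They are bounded independently of $n$, $r$ and $e$.

\subsection{Earlier bounds.}
Two estimates are found in \cite{DCF}. For $A$ of finite type, Proposition 11.1 there gives $m=r\,m(A)$. The integer $m(A)$ comes from Theorem 9.5, which factors a power of frobenius through a permutation module by induction on the Krull dimension. No value is given for it.

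The second estimate is explicit, and goes back to \cite{DCF0}. Theorem 10.7 and Remark 10.8 of \cite{DCF} yield $m=d-1$ for a mod $p$ class with values in a submodule of dimension $d$ over $\F_p$.

Suppose that $G$ acts through a group of order $p^s$. Our results replace $d-1$ by $s+\lceil\log_pd\rceil$. They also replace $r\,m(A)$ by $4sp^s$, which depends neither on $r$ nor on $A$.

\subsection{The method.}
We lift a cocycle of $A=\F_p[X]/J$ to a cochain of $\F_p[X]$. An Artin--Rees argument shows that, over the perfection of $\F_p[X]$, this cochain is $J$-adically close to a cocycle. That cocycle lifts, because monomials are permuted by $G$. We then return to $\F_p[X]$ by an equivariant frobenius splitting, which costs $\rho$ powers of $J$. This last step is modelled on the proof of the Brian\c con--Skoda theorem by Hochster and Huneke \cite{HH}. The value of the threshold was suggested by the regularity bounds of Symonds \cite{Sy}, which are not used in the proofs. Theorem A is not used either.

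The bound $4sp^s$ adapts, to the Hecke algebra of \cite{Y}, the fact that frobenius kills the higher homotopy groups of a simplicial $\F_p$-algebra (see \cite[\S11]{BS}).

For lower bounds, we use the coflasque resolutions of Colliot-Th\'el\`ene and Sansuc \cite{CTS}, together with the divisors of a generic Galois extension, as Merkurjev and Scavia do in \cite{MS}. Our extremal module is a variant of the one in \cite[Proposition 13.7]{DCF}.

\subsection{What is left open.}
When one lifts by several steps, Corollary \ref{coropt} leaves an uncertainty of one unit in two situations: when $\rho+1$ is a power of $p$, and, for some other values of $\rho$, over non-reduced schemes. We do not know whether $4sp^s$ can be replaced by a bound linear in $s$.

\section{Recollections on Witt vectors and cyclotomic pairs.}

We keep the conventions of \cite{DCF}. Rings are commutative, except for group algebras and endomorphism rings. A profinite group $G$ acts on rings, schemes and line bundles through a finite quotient. An $\F_p$-algebra with such an action is an $(\F_p,G)$-algebra. A \emph{permutation module} is a module with a $G$-stable basis, possibly infinite.

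On the Witt vectors $\W_i(A)$ of an $\F_p$-algebra, we write $\Fr$ for the frobenius, which raises coordinates to the $p$-th power, $\Ve$ for the verschiebung, and $[\cdot]$ for the Teichm\"uller section. Recall that
\[\Fr\Ve=\Ve\Fr=p,\qquad \Ve(a)\Ve(b)=p\Ve(ab).\]

\subsection{Cyclotomic pairs.}

\begin{defi}[{\cite[\S6]{DCF}}]
Let $n\geq1$ and $1\leq e\leq\infty$. Let $\Z/p^{e+1}(1)$ be a free $\Z/p^{e+1}$-module of rank one with a continuous $G$-action, where $\Z/p^\infty=\Z_p$. The pair $(G,\Z/p^{e+1}(1))$ is $(n,e)$-cyclotomic if
\[H^n(H,\Z/p^{e+1}(n))\longrightarrow H^n(H,\F_p(n))\]
is onto for all open subgroups $H\subset G$.
\end{defi}

Such a pair is fixed until the end of \S\ref{secunif}. Lengths of Witt vectors are always finite. If $e=\infty$, a lift to length $e+1$ means a compatible system of lifts to all finite lengths.

For a discrete $G$-module $M$ over $\Z/p^{e+1}$, we abbreviate
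\[C^i(M)=C^i(G,M(n)),\qquad H^i(M)=H^i(G,M(n)).\]
After choosing a generator of $\Z/p^{e+1}(n)$, we regard cochains as locally constant functions $G^i\to M$. Their differential is denoted by $d$.

The next Lemma is implicit in \cite[\S11]{DCF}.

\begin{lem}\label{lemperm}
Let $B$ be an $(\F_p,G)$-algebra which is a permutation module. For $1\leq i\leq e$, every $n$-cocycle of $\W_i(B)$ lifts to an $n$-cocycle of $\W_{i+1}(B)$.
\end{lem}

\begin{dem}
Since coboundaries lift, it is enough to lift classes. Let $Y$ be a $G$-stable basis of $B$. The map
\[(\Z/p^{i+1})^{(Y)}\longrightarrow\W_{i+1}(B),\qquad y\mapsto[y],\]
is equivariant. By Shapiro's Lemma and the cyclotomic hypothesis, its composite with $\W_{i+1}(B)\to B$ is onto on $H^n$. This settles the case $i=1$. In general, it allows us to assume that the given class is $\Ve c'$, with $c'\in H^n(\W_{i-1}(B))$. Lift $c'$ by induction, and apply $\Ve$.
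\end{dem}

\subsection{The ring of sections.}\label{secsections}
Let $S$ be a $(G,\F_p)$-scheme and let $L$ be a $G$-line bundle on $S$. Put
\[R=R(S,L):=\bigoplus_{j\geq0}H^0(S,L^{\otimes j}).\]
As for any graded $\F_p$-algebra, there is a decomposition
\[\W_i(R)=\bigoplus_{w\in\N[1/p]}\W_i(R)_w,\]
where $(a_0,\ldots,a_{i-1})$ has weight $w$ if each $a_h$ is homogeneous of degree $p^hw$. It follows from the homogeneity of the Witt polynomials, by induction on $i$. It is compatible with $G$ and with truncations. One has
\[\W_i(R)_{p^m}=H^0(S,\W_i(L^{(m)})),\qquad L^{(m)}=L^{\otimes p^m}.\]

Theorem A concerns the subgroup $H^n_{sgt}\subset H^n((G,S),\cdot)$ of strongly geometrically trivial classes. We only need the following facts about it, from \cite[Lemma 7.4 and Proposition 7.5]{DCF}. There is a natural surjection
\[\gamma:H^n(\W_r(R)_1)\longrightarrow H^n_{sgt}((G,S),\W_r(L)(n)).\]
It is compatible with truncation, and $\gamma(c')^{(m)}=\gamma(\Fr^mc')$. If $S$ is affine, every class is strongly geometrically trivial, and $\gamma$ is bijective: its inverse takes the global sections of an extension.

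Therefore, to lift $\gamma(c')^{(m)}$, it suffices to lift $\Fr^mc'$ to $H^n(\W_{e+1}(R))$. One then projects to weight $p^m$ and applies $\gamma$.

\section{Statement of the theorems.}\label{secstat}

\begin{defi}
Let $\rho\geq1$ be an integer. An $(\F_p,G)$-algebra has \emph{size} $\leq\rho$ if it is of the form $k[X]/J$, where
\begin{enumerate}
\item $k$ is a perfect field of characteristic $p$, with trivial action;
\item $X$ is a finite $G$-set of variables, and $J$ is a $G$-stable ideal;
\item either $J$ is generated by $\rho$ elements, or $|X|\leq\rho$.
\end{enumerate}
A class $c\in H^n_{sgt}((G,S),\W_r(L)(n))$ has size $\leq\rho$ if $c=\gamma(c')$, where $c'$, viewed in $H^n(\W_r(R))$, comes from $H^n(\W_r(A))$ for some algebra $A$ of size $\leq\rho$ and some equivariant ring homomorphism $A\to R$.
\end{defi}

The generators of $J$ need not be permuted by $G$. Every class has finite size: take $k=\F_p$, and let $X\subset R$ consist of the conjugates of the Witt coordinates of the values of a cocycle. If $R$ has size $\leq\rho$, then so do all classes, for all $n$ and $r$. This is the case if $L=\mathcal O_S$ and $S=\Spec(k[X]/J)$, with $J$ generated by $\rho$ elements.

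For $1\leq r\leq e$ and $c$ as above, we say that $c^{(m)}$ \emph{lifts} if it comes from
\[H^n_{sgt}((G,S),\W_{e+1}(L^{(m)})(n)).\]
If $c^{(m)}$ lifts, so does $c^{(m+1)}$. Theorem A of \cite{DCF} says that $c^{(m)}$ lifts for some $m$.

\begin{thmI}
Let $(G,\Z/p^{e+1}(1))$ be an $(n,e)$-cyclotomic pair, and let $1\leq r\leq e$. Let $c\in H^n_{sgt}((G,S),\W_r(L)(n))$ have size $\leq\rho$. Then $c^{(m)}$ lifts in each of the following cases.
\begin{itemize}
\item[(a)] $e=r$ and $\rho\leq p^{m+1}-1$.
\item[(b)] $S$ is reduced and $\rho\leq p^{m+1}-2$.
\item[(c)] $\rho\leq p^{m+1}-p^m$.
\end{itemize}
\end{thmI}

If $G$ is the absolute Galois group of a field containing $\C$, then $(G,\Z_p)$ is $(n,\infty)$-cyclotomic for all $n$. This is Kummer theory for $n=1$, and follows from the Norm Residue Isomorphism Theorem \cite{HW} in general.

\begin{thmII}
Let $n,r,\rho\geq1$. There exist a field containing $\C$, with absolute Galois group $G$, a linear action of $G$ on an affine space $S$ over $\F_p$, and a class $c\in H^n((G,S),\W_r(\mathcal O_S))$ of size $\leq\rho$, with the following property. If $p^{m+1}\leq\rho$, then $c^{(m)}$ does not lift to length $r+1$.
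\end{thmII}

Fix $p,n,r,e$. Let $m(\rho)$ be the least exponent which works for all cyclotomic pairs, all $(S,L)$ and all classes of size $\leq\rho$. Define $m_{\mathrm{red}}(\rho)$ likewise, with $S$ reduced. The two theorems give the following.

\begin{coro}\label{coropt}
Put $a=\lfloor\log_p\rho\rfloor$. Then $a\leq m_{\mathrm{red}}(\rho)\leq m(\rho)\leq a+1$. Moreover,
\begin{enumerate}
\item $m(\rho)=a$ if $e=r$, or if $\rho\leq(p-1)p^a$;
\item $m_{\mathrm{red}}(\rho)=a$ if $\rho\neq p^{a+1}-1$.
\end{enumerate}
\end{coro}

The next result bounds the twist in terms of the group that acts.

\begin{thmIII}
Let $(G,\Z/p^{e+1}(1))$ be an $(n,e)$-cyclotomic pair. Assume that $G$ acts on $(S,L)$ through a finite group whose $p$-Sylow subgroups have order $p^s$. Let $1\leq r\leq e$, and let $c\in H^n_{sgt}((G,S),\W_r(L)(n))$ be any class.
\begin{itemize}
\item[(a)] The class $c^{(m)}$ lifts for $m=4sp^s$.
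\item[(b)] If $R(S,L)$ is generated by $t\geq1$ elements over a perfect field fixed by $G$, then $c^{(m)}$ lifts for $m=s+\lceil\log_pt\rceil$.
\item[(c)] For all $s,n,r$, there are examples with $t=3$ in which $m\geq s-1$ is necessary.
\end{itemize}
\end{thmIII}

Finally, we fix the group. Recall that an infinite Demushkin group forms a $(1,1)$-cyclotomic pair with its canonical character (see \cite{L}).

\begin{thmIV}
Let $(G,\Z/p^2(1))$ be a $(1,1)$-cyclotomic pair, where $G$ is $\Z_p^2$ or a Demushkin pro-$p$ group of finite rank at least $3$. For $n=r=e=1$, let $m_G(\rho)$ be the least exponent which works for this pair and all classes of size $\leq\rho$. Then
\[\tfrac14\log_p\rho-2<m_G(\rho)\leq\log_p\rho.\]
\end{thmIV}

\section{Approximating cochains by cocycles.}

In this section and the next, $B=k[X]$, and $A=B/J$ is an algebra of size $\leq\rho$. Let
\[\overline B=k[X^{1/p^\infty}]\]
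be the perfection of $B$. Lemma \ref{lemperm} applies to both $B$ and $\overline B$. Discarding the monomials with a non-integral exponent defines an equivariant $B$-linear retraction
\[\pi:\overline B\longrightarrow B.\]

\begin{defi}
For a real number $t>0$, let $J_t$ be the set of $b\in\overline B$ such that $b^q\in J^{\lceil tq\rceil}$ for some power $q$ of $p$.
\end{defi}

The condition then holds for all larger powers $q$. Thus the $J_t$ form a decreasing family of $G$-stable ideals of $\overline B$. They satisfy
\[J_tJ_{t'}\subset J_{t+t'},\qquad\Fr(J_t)=J_{pt},\qquad J^N\subset J_N .\]

The size of $A$ is used only through the following Lemma.

\begin{lem}\label{lemskoda}
If $N\geq1$ is an integer and $t>\rho+N-1$, then $J_t=J^NJ_{t-N}$.
\end{lem}

\begin{dem}
Write $J^{[q]}$ for the ideal generated by the $q$-th powers of the elements of $J$. We claim that there is an integer $\nu$ such that, for all powers $q$ of $p$,
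\begin{equation}\label{eqpigeon}
J^a\subset J^{[q]}J^{a-q}\qquad\text{whenever }a\geq\rho q+\nu .
\end{equation}
If $J$ has $\rho$ generators, this holds with $\nu=0$, by the pigeonhole principle.

Suppose that $|X|\leq\rho$. We may check \eqref{eqpigeon} after extending $k$ to its algebraic closure, and on a finite open cover of $\Spec(B)$. In a Noetherian local ring of dimension $\leq\rho$ with infinite residue field, every ideal has a reduction with $\rho$ generators \cite{NR}. So, near each closed point, there are an ideal $J'\subset J$ with $\rho$ generators and an integer $\nu$ such that $J^{\nu+1}=J'J^\nu$. Then $J^a=J'^{\,a-\nu}J^\nu$, and the pigeonhole principle applies to $J'$. The claim follows.

Now let $t>\rho$ and $b\in J_t$. For $q$ large, \eqref{eqpigeon} gives $b^q=\sum f_j^qb_j$, with $f_j\in J$ and $b_j\in J^{\lceil(t-1)q\rceil}$. Hence $b=\sum f_jb_j^{1/q}$ lies in $JJ_{t-1}$. This is the case $N=1$, and the general case follows by iteration.
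\end{dem}

\begin{prop}\label{propapprox}
Let $1\leq i\leq e+1$, and let $0<t<a$ be real numbers. Let $x\in C^n(\W_i(\overline B))$ be such that $dx$ takes values in $\W_i(J_a)$. Then $x$ is congruent to a cocycle, modulo $\W_i(J_t)$.
\end{prop}

\begin{dem}
Assume first that $i=1$. The statement is unchanged if $(x,a,t)$ is replaced by $(\Fr x,pa,pt)$. As cochains take finitely many values, we may assume that $x\in C^n(B)$, and that $dx\in C^{n+1}(J^N)$ with $N=\lceil a\rceil$.

Choose a finite quotient $\Gamma$ of $G$, through which $x$ and the actions on $X$ and $\F_p(n)$ factor. Form the extended Rees algebra
\[\mathcal R=\bigoplus_{j\in\Z}J^jT^j,\qquad J^j:=B\text{ for }j\leq0.\]
It is of finite type over $k$. By Noether's theorem, it is a finite module over the Noetherian ring $\mathcal R^\Gamma$. Hence so is
\[H^{n+1}(\Gamma,\mathcal R(n))=\bigoplus_{j\in\Z}H^{n+1}(\Gamma,J^j(n))T^j .\]
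The elements of this module killed by a power of $T^{-1}$ are therefore all killed by one power $T^{-\nu}$. Note that $T^{-1}$ acts through the inclusions $J^j\subset J^{j-1}$.

For $l\geq0$, the cocycle $d\Fr^lx$ takes values in $J^{Np^l}$, and it is a coboundary in $B$. So it is already a coboundary in $J^{Np^l-\nu}$. Write $d\Fr^lx=d\kappa$, with $\kappa\in C^n(J^{Np^l-\nu})$. Then $x-\Fr^{-l}\kappa$ is a cocycle. For $l$ large, $Np^l-\nu\geq tp^l$, and $\Fr^{-l}\kappa$ takes values in $J_t$.

For $i>1$, we use induction. Pick $t<t'<a$. By the first case and Lemma \ref{lemperm}, we can write
\[x=z+[\kappa]+\Ve x',\]
where $z$ is a cocycle, $\kappa\in C^n(J_{t'})$ and $x'\in C^n(\W_{i-1}(\overline B))$. Then $\Ve dx'=dx-d[\kappa]$, so that $dx'$ takes values in $\W_{i-1}(J_{t'})$. Apply the induction hypothesis to $x'$.
\end{dem}

\section{Proof of Theorem I.}

Let $A\to R$ be a homomorphism showing that $c$ has size $\leq\rho$. Lift the corresponding cocycle of $\W_r(A)$ to a cochain of $\W_r(B)$, and apply $\Fr^m$. We obtain
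\begin{equation}\label{eqx}
x\in C^n(\W_r(B)),\qquad dx\in C^{n+1}(\W_r(J^{p^m})).
\end{equation}
By \S\ref{secsections}, it suffices to lift the image of $x$ in $\W_r(R)$ to a cocycle of $\W_{e+1}(R)$.

\subsection{Adding one coordinate.}

\begin{lem}\label{lemstep}
Let $1\leq i\leq e$, and let $a$ be an integer with $pa>\rho$. Let $x\in C^n(\W_i(B))$ be such that $dx$ takes values in $\W_i(J^a)$. Then $x$ lifts to $x^+\in C^n(\W_{i+1}(B))$, such that the last coordinate of $dx^+$ takes values in $J^{pa-\rho}$.
\end{lem}

\begin{dem}
Choose any lift $y\in C^n(\W_{i+1}(B))$ of $x$, and let $o\in C^{n+1}(B)$ be the last coordinate of $dy$. Pick $t<a$ with $pt>pa-1$. By Proposition \ref{propapprox} and Lemma \ref{lemperm},
\[y=z+\kappa+\Ve^i\eta,\]
where $z$ is a cocycle of $\W_{i+1}(\overline B)$, where $\eta\in C^n(\overline B)$, and where $\kappa=(\kappa_0,\ldots,\kappa_{i-1},0)$ has its coordinates in $J_t$.

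Consider the Witt vectors whose first $i$ coordinates lie in $J_t$, and whose last coordinate lies in $J_{pt}$. They form a $G$-stable subgroup. Indeed, in the last coordinate of a sum or a difference, the earlier coordinates only occur through monomials of degree at least $p$. So $d\kappa$ takes values in this subgroup.

Since $dy=d\kappa+\Ve^id\eta$, the cochain $o-d\eta$ takes values in $J_{pt}$. By Lemma \ref{lemskoda},
\[J_{pt}\subset J^{pa-\rho}\overline B.\]
Applying $\pi$, we find that $o-d(\pi\eta)$ takes values in $J^{pa-\rho}$. Put $x^+=y-\Ve^i(\pi\eta)$.
\end{dem}

Apply the Lemma to \eqref{eqx}, with $a=p^m$. In case (a), we have $pa-\rho\geq1$, so that $x^+$ becomes a cocycle in $\W_{r+1}(A)$. In case (c), we have $pa-\rho\geq a$, so that $x^+$ again satisfies the hypothesis of the Lemma. We may then repeat the process up to length $e+1$. This proves (a) and (c).

\subsection{The reduced case.}
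To prove (b), we construct all the new coordinates at once. Fix a finite length $l$ with $r<l\leq e+1$. Since $\overline B$ is perfect, sending each variable to its Teichm\"uller representative gives
\[\widetilde B:=\W_l(k)[X]\ \subset\ \W_l(B)\ \subset\ \W_l(\overline B)=\W_l(k)[X^{1/p^\infty}].\]
The subring $\widetilde B$ is stable under $\Fr$. As before, there is an equivariant $\widetilde B$-linear retraction $\widetilde\pi:\W_l(\overline B)\to\widetilde B$. Let $\widetilde J\subset\widetilde B$ be the preimage of $J$, and put $\mathcal J=\widetilde J\,\W_l(\overline B)$. This ideal contains $p$, and it is the preimage of $J\overline B$.

As $p^{m+1}\geq\rho+2$, we can pick $t<p^m$ with $pt>\rho+1$. We claim that
\begin{equation}\label{eqteich}
[b]\in\mathcal J^2\qquad\text{for all }b\in J_{pt}.
\end{equation}
By Lemma \ref{lemskoda}, $b=\sum b_j$, where $b_j=f_jf_j'b_j'$ with $f_j,f'_j\in J$ and $b_j'\in J_{pt-2}$. Clearly $[b_j]\in\mathcal J^2$. Modulo $p^2$, the difference $[b]-\sum[b_j]$ equals $p[u^{1/p}]$, where $u$ is a form of degree $p$ in the $b_j$. Now $u^{1/p}\in J_{pt}\subset J\overline B$, and \eqref{eqteich} follows.

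Lift the cochain $x$ of \eqref{eqx} to length $l$, in the form
\[y=\sum_{i<r}\Ve^iy_i,\qquad y_i\in C^n(\widetilde B).\]
Then $\Fr^ry=\sum p^i\Fr^{r-i}y_i$ takes values in $\widetilde B$. By Proposition \ref{propapprox} and Lemma \ref{lemperm}, there are a cocycle $z$ of $\W_l(\overline B)$ and cochains $\kappa_i\in C^n(J_t)$, such that
\[y\equiv z+\sum_{i<r}\Ve^i[\kappa_i]\pmod{p^r}.\]
By \eqref{eqteich}, and because $i+2p^{r-1-i}\geq r+1$, the cochain
\[\Fr^r\Ve^i[\kappa_i]=p^i[\kappa_i^p]^{p^{r-1-i}}\]
takes values in $\mathcal J^{r+1}$. Apply $\Fr^r$, and then $\widetilde\pi$. We see that the cocycle $z':=\widetilde\pi\Fr^rz$ of $\widetilde B$ satisfies
\[z'\equiv\Fr^ry\pmod{\widetilde J^{r+1}+p^r\widetilde B}.\]

Let $\iota:\W_l(B)\to\W_l(R)$ be the natural map. It sends $\widetilde J$ into the image of $\Ve$, hence $\widetilde J^{r+1}$ into $p^r\W_l(R)$. Since $p^r=\Fr^r\Ve^r$, there is a cochain $\eta$ such that
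\[\iota z'=\Fr^r(\iota y+\Ve^r\eta).\]
The ring $R$ is reduced, because $S$ is. So $\Fr$ is injective on $\W_l(R)$, and $\iota y+\Ve^r\eta$ is a cocycle. It lifts the image of $x$, as required.

This cocycle is determined by $z$. If $e=\infty$, Lemma \ref{lemperm} allows us to choose the cocycles $z$ compatibly for all $l$, and the resulting lifts are then compatible. Theorem I is proved.

\section{Factorizing frobenius, uniformly.}\label{secunif}

The following is a form of \cite[Theorem 9.5]{DCF} for $p$-groups, with no finiteness assumption, and with an exponent that does not depend on the algebra.

\begin{thm}\label{thmunif}
Let $\Gamma$ be a group of order $q=p^s$, acting on an $\F_p$-algebra $A$. Let $B$ be the polynomial ring over $\F_p$ on the $\Gamma$-set $A$. Then $\Fr^{2q-2}:A\to A$ factors through the surjection $B\to A$, as a map of $\F_p[\Gamma]$-modules.
\end{thm}

\subsection{The radical of the Hecke algebra.}
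For a subgroup $H\subset\Gamma$, let $P_H$ be the permutation module with basis $\Gamma/H$. It has a unique maximal submodule, namely $\mathfrak aP_H$, where $\mathfrak a$ is the augmentation ideal. Put
\[\mathcal E=\End_\Gamma\Big(\bigoplus_HP_H\Big).\]
The radical $\mathfrak r$ of this finite algebra is spanned by the non-invertible maps $P_H\to P_{H'}$.

Since $\mathfrak a^q=0$, a composite of maps between the $P_H$ vanishes if $q$ of them are not surjective. By duality, it also vanishes if $q$ of them are not injective. Hence
\begin{equation}\label{eqrad}
\mathfrak r^{2q-1}=0.
\end{equation}

To an $\F_p[\Gamma]$-module $M$, attach the right $\mathcal E$-module
\[\underline M=\Hom_\Gamma\Big(\bigoplus_HP_H,M\Big)=\bigoplus_HM^H .\]
It is projective if $M$ is a permutation module. Let $\rad_H(M)\subset M^H$ be the $H$-component of $\underline M\mathfrak r$. It is functorial in $M$, and it contains
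\[T_H(M):=\sum_{H'\subsetneq H}\Tr_{H'}^H(M^{H'}).\]
For $x\in M^H$, write $x^\sharp=\Tr_H^{N}(x)$, where $N$ is the normalizer of $H$.

\begin{lem}\label{lemrad}
Let $M$ be a permutation module, and let $x\in M^H$. Then $x\in\rad_H(M)$ if and only if $x^\sharp\in T_H(M)$.
\end{lem}

\begin{dem}
We may assume that $M$ has a transitive basis $Y=\Gamma/H'$. The quotient $M^H/T_H(M)$ has basis $Y^H$.

Suppose that $H'$ is not conjugate to $H$. Then $\rad_H(M)=M^H$. The stabilizer of a point of $Y^H$ is a $p$-group strictly containing $H$, so its intersection with $N$ strictly contains $H$. Thus the trace of $N/H$ vanishes on $M^H/T_H(M)$, and both conditions hold for all $x$.

Suppose that $H'=H$, so that $Y^H=N/H$. An element of $M^H=\End_\Gamma(P_H)$ is non-invertible exactly when the sum of its coefficients is zero. Non-trivial $H$-orbits do not contribute to this sum. So both conditions say that the coefficients of $x$ on $Y^H$ add up to zero.
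\end{dem}

\begin{lem}\label{lemfrobrad}
Let $I$ be the kernel of $B\to A$. Then $\Fr(\underline I\cap\underline B\mathfrak r)\subset\underline I\mathfrak r$.
\end{lem}

\begin{dem}
Let $x\in I^H\cap\rad_H(B)$. By Lemma \ref{lemrad}, $x^\sharp\in T_H(B)$. The projection formula gives
\[(x^\sharp)^{p-1}x\in T_H(I)\subset\rad_H(I).\]

Let $D$ be the permutation module of polynomials without constant term, in variables indexed by $\Gamma/H$. Let $y\in D^H$ be the variable of the trivial coset. Then
\[\big(y^p-(y^\sharp)^{p-1}y\big)^\sharp=(y^\sharp)^p-(y^\sharp)^p=0.\]
By Lemma \ref{lemrad}, $y^p-(y^\sharp)^{p-1}y$ lies in $\rad_H(D)$. The substitution $y\mapsto x$ defines an equivariant map $D\to I$. It shows that $x^p-(x^\sharp)^{p-1}x$ lies in $\rad_H(I)$. Hence so does $x^p$.
\end{dem}

\subsection{Proof of Theorem \ref{thmunif}.}
The map $\underline B\to\underline A$ is onto, and $\underline B$ is projective. Every module over the Artinian ring $\mathcal E$ has a projective cover. So we can write
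\[\underline B=Q\oplus Q',\qquad\underline I=I_0\oplus Q',\qquad I_0\subset Q\mathfrak r .\]
Let $\phi:Q\to Q$ be the composite of $\Fr$ and of the projection to $Q$. It is $\mathcal E$-linear, and it induces $\Fr$ on $Q/I_0=\underline A$. By Lemma \ref{lemfrobrad}, $\phi(I_0)\subset I_0\mathfrak r$. By \eqref{eqrad}, $\phi^{2q-2}$ kills $I_0$. It thus defines an $\mathcal E$-linear map $\underline A\to\underline B$ lifting $\Fr^{2q-2}$. Its component at the trivial subgroup is the required map $A\to B$. \hfill$\square$

\subsection{Proof of Theorem III, (a) and (b).}
By restriction and corestriction, we may replace $G$ by an open subgroup of index prime to $p$. So assume that $G$ acts on $R$ through a group $\Gamma$ of order $q=p^s$. In case (b), $R$ then has size $\leq tq$, and Theorem I(c) applies.

For (a), apply Theorem \ref{thmunif} to $A=R$, and put $\mu=2q-2$. By Lemma \ref{lemperm}, it suffices to show that $\Fr^{4sq}c'$ comes from $H^n(\W_r(B))$, for every $c'\in H^n(\W_r(A))$.

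We first observe the following, for $i\leq e+1$.
\begin{itemize}
\item[$(\ast)$] Every class in $\Fr^{i\mu}H^n(\W_i(A))$ comes from $H^n(\W_i(B))$. In particular, it lifts to all lengths $\leq e+1$.
\end{itemize}
Indeed, by Theorem \ref{thmunif} and Lemma \ref{lemperm}, a class in $\Fr^\mu H^n(\W_i(A))$ is the sum of a class coming from $\W_i(B)$ and of a class in $\Ve H^n(\W_{i-1}(A))$. One concludes by induction on $i$. This proves (a) if $r\leq s$, or if $s=0$.

Assume that $r>s>0$. Let $\xi\in H^{n+1}(\W_r(I))$ be the obstruction to lifting $c'$ to $\W_r(B)$. On the kernel of $G\to\Gamma$, the map $B\to A$ has an equivariant linear section, so that $(\ast)$ holds there with $\mu=0$. Hence $\xi$ vanishes on this kernel, and $p^s\xi=0$.

Let $\overline\xi$ be the truncation of $\xi$ to length $r-s$. We have just shown that $\Ve^s\Fr^s\overline\xi=0$. So $\Fr^s\overline\xi$ is the boundary of a class in $H^n(\W_s(I))$, for the sequence
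\[0\longrightarrow\W_{r-s}(I)\xrightarrow{\ \Ve^s\ }\W_r(I)\longrightarrow\W_s(I)\longrightarrow0.\]
Apply $(\ast)$ to the algebra $\F_p\oplus I$, for which $\W_i(\F_p\oplus I)=\Z/p^i\oplus\W_i(I)$. It shows that $\Fr^{s\mu}$ kills such boundaries. Therefore $\Fr^{s+s\mu}\overline\xi=0$.

By Lemma \ref{lemperm}, $\Fr^{s+s\mu}c'$ is then the sum of a class coming from $\W_r(B)$ and of a class in $\Ve^{r-s}H^n(\W_s(A))$. By $(\ast)$ again, $\Fr^{s+2s\mu}c'$ comes from $\W_r(B)$. Finally, $s+2s\mu\leq4sq$. \hfill$\square$

\section{Necessity of the twist.}

In this section, fields contain $\C$, and cyclotomic twists are trivial. We show that lifting after $m$ pullbacks forces $\Fr^{m+1}$ to factor through a permutation module.

\begin{prop}\label{propconverse}
Let $\Gamma$ be a finite group acting on an $\F_p$-algebra $A$, and let $E\subset A$ be a finite faithful submodule. There exist a field $K\supset\C$ with absolute Galois group $G$, a surjection $G\to\Gamma$, and a class $c\in H^1(G,A)$, with the following property.

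If $\Fr^mc$ lifts to $H^1(G,\W_2(A))$, then $\Fr^{m+1}:E\to A$ factors through a permutation $\F_p[\Gamma]$-module.
\end{prop}

\begin{dem}
Put $E^*=\Hom(E,\F_p)$. Let $Q$ be the free abelian group on the set $E^*$, and form the exact sequence
\[0\longrightarrow\Lambda\longrightarrow Q\xrightarrow{\ \epsilon\ }E^*\longrightarrow0.\]
For each subgroup $H\subset\Gamma$, the map $\epsilon$ is onto on $H$-invariants, and $H^1(H,Q)=0$. Hence $H^1(H,\Lambda)=0$.

Let $\C(Q)$ be the fraction field of the group algebra of $Q$, and put $\zeta=e^{2i\pi/p}$. Let $v\in E$ act on it by multiplying the monomial $u\in Q$ by $\zeta^{\epsilon(u)(v)}$. Together with the action of $\Gamma$, this defines a faithful action of $E\rtimes\Gamma$. Put
\[K'=\C(Q)^E=\C(\Lambda),\qquad K=K'^{\,\Gamma}.\]
The surjection $G\to E\rtimes\Gamma$ gives a class in $H^1(G,E)$. We denote it, and its image in $H^1(G,A)$, by $c$.

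The ring $\C[\Lambda]$ is factorial, with group of units $\C^\times\times\Lambda$. This gives an exact sequence
\[0\longrightarrow\Lambda\longrightarrow K'^\times/\C^\times\longrightarrow\mathrm{Div}\longrightarrow0,\]
in which $\mathrm{Div}$ is a permutation $\Z[\Gamma]$-module. It splits, because all the groups $H^1(H,\Lambda)$ vanish. We thus have an equivariant retraction $K'^\times\to\Lambda$.

For a $\Z/p^2[\Gamma]$-module $M$, Kummer theory identifies $H^1(K',M)$ with $K'^\times\otimes M$. Restriction followed by the retraction yields a map
\[H^1(G,M)\longrightarrow(\Lambda\otimes M)^\Gamma=\Hom_\Gamma(\Lambda^\vee,M),\]
natural in $M$, where $\Lambda^\vee=\Hom(\Lambda,\Z)$. Let $\phi:\Lambda^\vee\to E$ be the image of $c$.

To compute $\phi$, put $h=\dim E$. Choose a basis $(u_j)$ of $Q$, such that $pu_1,\ldots,pu_h$ and the remaining $u_j$ form a basis of $\Lambda$. Let $v_1,\ldots,v_h$ be the basis of $E$ dual to $\epsilon(u_1),\ldots,\epsilon(u_h)$. The restriction of $c$ to $K'$ is $\sum_{j\leq h}(pu_j)\otimes v_j$. It follows that $\phi$ is onto, with kernel $Q^\vee$.

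Assume that $\Fr^mc$ lifts. Then $\Fr^m\phi$ lifts to an equivariant map $\lambda:\Lambda^\vee\to\W_2(A)$. Its restriction to $Q^\vee$ is of the form $\Ve\sigma$, for an equivariant map $\sigma:Q^\vee/p\to A$. For $\ell\in\Lambda^\vee$, we have $p\ell\in Q^\vee$, and
\[\Ve\sigma(p\ell)=p\lambda(\ell)=\Ve\Fr^{m+1}\phi(\ell).\]
In other words, $\Fr^{m+1}$ is the composite
\[E=\Lambda^\vee/Q^\vee\xrightarrow{\ p\ }Q^\vee/p\xrightarrow{\ \sigma\ }A,\]
whose middle term is a permutation module.
\end{dem}

\begin{coro}\label{cortrace}
Let $\Gamma$ be a finite group acting on an $\F_p$-algebra $A$. Let $y\in A^\Gamma$ be non-zero, and assume that $y\in(g-1)A$ for all $g\neq1$. Let $n,r\geq1$.

There exist a field containing $\C$, with absolute Galois group $G$, a surjection $G\to\Gamma$, and a class $c\in H^n(G,\W_r(A))$, with the following property. If $\Fr^mc$ lifts to length $r+1$, then
\[y^{p^{m+1}}\in\Tr_1^\Gamma(A).\]
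\end{coro}

\begin{dem}
Choose a finite submodule $E\subset A$ containing $y$, such that $y\in(g-1)E$ for all $g\neq1$. It is faithful. Let $K$ and $c$ be as in Proposition \ref{propconverse}.

Assume first that $n=r=1$, and that $\Fr^mc$ lifts. Let $y'$ be the image of $y$ in the permutation module through which $\Fr^{m+1}$ factors. If a basis vector is fixed by some $g\neq1$, its coefficient in $y'$ is zero, because $y'$ lies in the image of $g-1$. So the invariant element $y'$ is supported on free orbits. It is therefore a trace, and so is its image $y^{p^{m+1}}$.

In general, pass to $K((t_1))\cdots((t_{n-1}))$, whose absolute Galois group is the product of that of $K$ with $\widehat\Z^{n-1}$. Let $\tau$ be a generator of $H^{n-1}(\widehat\Z^{n-1},\F_p)$. It lifts modulo $p^2$. Consider the class $\Ve^{r-1}(c\cup\tau)$. The obstruction to lifting its $m$-th pullback is $\beta(\Fr^mc)\cup\tau$, where $\beta$ is the connecting map of
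\begin{equation}\label{eqbeta}
0\longrightarrow A\xrightarrow{\ \Ve\ }\W_2(A)\longrightarrow A\longrightarrow0.
\end{equation}
By the K\"unneth formula, this obstruction vanishes only if $\beta(\Fr^mc)$ does.
\end{dem}

\subsection{Proof of Theorem II.}
Let $\Gamma=(\Z/p)^{\rho+1}$ act on
\[B=\F_p[x_{i,a}:0\leq i\leq\rho,\ a\in\Z/p]\]
by $g\cdot x_{i,a}=x_{i,a+g_i}$. Put $y_i=\sum_ax_{i,a}$, and
\[A=B/(y_1-y_0,\ldots,y_\rho-y_0).\]
Then $S=\Spec(A)$ is an affine space with a linear action, cut out by $\rho$ equations. Let $y\neq0$ be the common image of the $y_i$. If $g_i\neq0$, then $y_i=(g-1)^{p-1}x_{i,0}$. Hence Corollary \ref{cortrace} applies.

A monomial of degree $\leq\rho$ misses one of the $\rho+1$ families of variables, so its stabilizer is non-trivial. The trace therefore vanishes in degrees $\leq\rho$, on $B$ and hence on $A$. If $p^{m+1}\leq\rho$, the non-zero element $y^{p^{m+1}}$ is thus not a trace. \hfill$\square$

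\subsection{Proof of Theorem III(c).}
We may assume that $s\geq2$. Put $q=p^s$. Let $g\in\Gamma=(\F_q,+)$ act on the $\F_q$-algebra $A=\F_q[x,y]$ by $x\mapsto x+gy$ and $y\mapsto y$. For $S=\Spec(A)$ and $L=\mathcal O_S$, the ring of sections has three generators over $\F_q$.

For $g\neq0$, the element $y$ is the difference between $x/g$ and its translate by $g$, up to sign. So Corollary \ref{cortrace} applies. The trace vanishes in degrees $<q-1$, because $\sum_{g\in\F_q}g^j=0$ for $0\leq j<q-1$. If $m\leq s-2$, then $p^{m+1}<q-1$, and $y^{p^{m+1}}$ is not a trace. \hfill$\square$

\section{Demushkin groups.}

Put $\Pi=\Z_p^2$, with basis $e_1,e_2$. For $N$ a power of $p$, let $\Pi$ permute the variables of
\[B_N=\F_p[x_g:g\in\Pi/N\Pi].\]
Let $A_N\subset B_N$ be the subalgebra generated by the differences $x_{g+e_i}-x_g$. These form a $\Pi$-stable set, with at most $2N^2$ elements. The formula $c(g)=x_g-x_0$ defines a $1$-cocycle with values in $A_N$.

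\begin{prop}\label{propZ2}
Put $q=p^{m+1}$ and $N=pq^2$. Then the class of $\Fr^mc$ does not lift to $H^1(\Pi,\W_2(A_N))$.
\end{prop}

\begin{dem}
Assume that it does. Then $\Fr^mc$ lifts to a cocycle $\widetilde c$, which we may take of weight $p^m$. In $\W_2(B_N)$, we can write
\[\widetilde c=d[x_0^{p^m}]+\Ve z,\]
where $z$ is a cocycle with values in the forms of degree $q$.

We claim that the natural map $B_N\to B_q$ kills the class of $z$. Let $U$ be the stabilizer of a monomial of degree $q$ in $B_N$. The group $U/N\Pi$ acts freely on the variables occurring in it, so its order is at most $q$. Hence $U\subset pq\Pi$. The image of this monomial in $B_q$ is fixed by $q\Pi$. By Shapiro's Lemma, the map induced on $H^1$ is thus a sum of corestrictions, each of which factors through
\[H^1(pq\Pi,\F_p)\longrightarrow H^1(q\Pi,\F_p).\]
This arrow is dual to the transfer $g\mapsto p^2g$, so it is zero. The claim follows.

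Consequently, the image of $\widetilde c$ in $\W_2(B_q)$ is $dw$, where $w=[x_0^{p^m}]+\Ve h$ for some form $h$ of degree $q$. Let $u$ be an invariant variable, and define $\tau:B_q\to B_q[u]$ by $x_g\mapsto x_g+u$. This map is equivariant, and it is the identity on $A_q$. So both coordinates of $\tau w-w$ are $\Pi$-invariant polynomials. Their degrees are at most $q$.

Now specialize all the $x_g$ to a single variable $x$. No monomial in the $x_g$, of degree between $1$ and $q$, is fixed by $\Pi$. Hence $\tau w-w$ specializes to an element of $\W_2(\F_p[u])$. On the other hand, $w$ specializes to $(1+p\alpha)[x^{p^m}]$, for some $\alpha\in\F_p$. It follows that $[(x+u)^{p^m}]-[x^{p^m}]$ does not depend on $x$. Setting $x=0$, we get
\[[x^{p^m}+u^{p^m}]=[x^{p^m}]+[u^{p^m}]\quad\text{in }\W_2(\F_p[x,u]),\]
which is false.
\end{dem}

\subsection{Proof of Theorem IV.}
The upper bound is Theorem I(a).

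For the lower bound, we need a homomorphism $\chi:G\to\Pi$ which is injective on $H^2(\cdot,\F_p)$. If $G=\Pi$, take the identity. Suppose that $G$ is a Demushkin group of rank $\delta\geq3$. As $G$ has one relation, the reductions of the characters $G\to\Z_p$ form a subspace of $H^1(G,\F_p)$, of dimension at least $\delta-1>\delta/2$. The cup product is non-degenerate, so it does not vanish on this subspace. Two characters whose reductions have a non-zero product define $\chi$.

Keep the notation of Proposition \ref{propZ2}, and let $\beta$ be the connecting map of \eqref{eqbeta}. The class $\beta(\Fr^mc)$ is non-zero. The functor $H^2(\Pi,\cdot)$ is isomorphic to the functor of coinvariants. So there is an invariant linear form $\ell:A_N\to\F_p$ with $\ell\beta(\Fr^mc)\neq0$.

Let $G$ act on $A_N$ through $\chi$. It acts on $\Z/p^2(1)$ by a character $1+p\theta$, where $\theta\in H^1(G,\F_p)$. Since $p=\Ve\Fr$, the connecting map of the cyclotomic twist of \eqref{eqbeta} is
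\[\beta'(x)=\beta(x)+\theta\cup\Fr x.\]
For $\psi\in\chi^*H^1(\Pi,\F_p)$, we have $\beta(\psi)=0$. We also have $\beta'(\psi)=0$, because the pair is cyclotomic. Hence $\theta\cup\psi=0$. Taking $\psi=\chi^*\ell(\Fr^{m+1}c)$, we obtain
\[\ell\beta'(\chi^*\Fr^mc)=\chi^*\ell\beta(\Fr^mc)\neq0.\]
So the $m$-th pullback of $\chi^*c$ does not lift.

For $S=\Spec(A_N)$ and $L=\mathcal O_S$, the ring of sections has size at most $2N^2+1\leq p^{4m+8}$. Therefore $m_G(\rho)>m$ whenever $\rho\geq p^{4m+8}$. The lower bound follows. \hfill$\square$

\begin{thebibliography}{DCF0}

\bibitem[BS]{BS} B. Bhatt, P. Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. 209 (2017).

\bibitem[CTS]{CTS} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, \emph{La $R$-\'equivalence sur les tores}, Ann. Sci. \'Ecole Norm. Sup. 10 (1977).

\bibitem[DCF]{DCF} C. De Clercq, M. Florence, \emph{Smooth profinite groups, I: geometrizing Kummer theory}, arXiv:2009.11130. Numbering refers to the version dated March 2025.

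\bibitem[DCF0]{DCF0} C. De Clercq, M. Florence, \emph{Lifting theorems and smooth profinite groups}, arXiv:1710.10631.

\bibitem[HW]{HW} C. Haesemeyer, C. Weibel, \emph{The norm residue theorem in motivic cohomology}, Ann. of Math. Studies 200, Princeton University Press, 2019.

\bibitem[HH]{HH} M. Hochster, C. Huneke, \emph{Tight closure, invariant theory, and the Brian\c con--Skoda theorem}, J. Amer. Math. Soc. 3 (1990).

\bibitem[L]{L} J. Labute, \emph{Classification of Demushkin groups}, Canad. J. Math. 19 (1967).

\bibitem[MS]{MS} A. Merkurjev, F. Scavia, \emph{Galois representations modulo $p$ that do not lift modulo $p^2$}, arXiv:2410.12560.

\bibitem[NR]{NR} D. G. Northcott, D. Rees, \emph{Reductions of ideals in local rings}, Proc. Cambridge Philos. Soc. 50 (1954).

\bibitem[Sy]{Sy} P. Symonds, \emph{Group actions on rings and the \v Cech complex}, Adv. Math. 240 (2013).

\bibitem[Y]{Y} T. Yoshida, \emph{On $G$-functors (II): Hecke operators and $G$-functors}, J. Math. Soc. Japan 35 (1983).

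\end{thebibliography}

\end{document}
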